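\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\textsc{\underline{Step #1}}: \textit{#2}\par\nopagebreak\smallskip}

\title[An elementary proof of density in $W^{2,p}$]{An elementary proof of the density theorem for second order Sobolev spaces on manifolds with unbounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

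\begin{document}

\begin{abstract}
Impera, Rimoldi and Veronelli proved that $C_c^\infty$ is dense in $W^{2,p}$, $1\le p<\infty$, on a complete manifold whose sectional curvature grows at most quadratically, or whose Ricci curvature and inverse squared injectivity radius do so. We give a short proof of this theorem, and of the existence of the distance-like functions behind it, by averaging the distance with a partition of unity. The tools are classical comparison geometry, the Bochner formula and the maximum principle. No global equation is solved, and no harmonic radius, Schauder or Calder\'on--Zygmund estimate is quoted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Throughout, $(M^m,g)$ is a complete connected Riemannian manifold without boundary, $d$ is its distance, $d_x\doteq d(x,\cdot)$, and $r\doteq d_o$ for a fixed $o\in M$. For $1\le p<\infty$, the space $W^{k,p}(M)$ consists of the functions whose weak covariant derivatives of orders $0,\dots,k$ lie in $L^p$, and $W^{k,p}_0(M)$ is the closure of $C_c^\infty(M)$ in it.

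For $k=1$ completeness makes the two spaces equal, \cite{Aubin}. For $k=2$ it does not, \cite{Veronelli}, and one is led to the following

\begin{problem}
Which bounds on the geometry of $M$ force $W^{2,p}_0(M)=W^{2,p}(M)$?
\end{problem}

Some answers are listed below for comparison; we shall not use them. Point (I) is due to E.~Hebey, \cite{Hebey}, and point (II) to B.~G\"uneysu, \cite{GuneysuBook}. Point (III) is from \cite{HMRV}, after the results for $p=2$ in \cite{Bandara,IRV}, and point (IV) is from \cite{MMPV}.

\begin{proposition}
The equality $W^{2,p}_0(M)=W^{2,p}(M)$ holds
\begin{itemize}
\item[(I)] for $1\le p<\infty$, if $\Ric$ is bounded and $\inj(M)>0$;
\item[(II)] for $1\le p<\infty$, if $\Sect$ is bounded;
\item[(III)] for $1\le p\le 2$, if $\Ric\ge -D^2(1+r^2)$ for some $D>0$;
\item[(IV)] for $1<p<\infty$, if $\Ric$ is bounded below and $\inj(M)>0$.
\end{itemize}
\end{proposition}

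When $p>2$, even $\Sect\ge-1$ is insufficient, \cite{HMRV}. Our purpose is to give a simpler proof of the next result, due to D.~Impera, M.~Rimoldi and G.~Veronelli, which allows all exponents and unbounded geometry at once.

\begin{theorem}[Theorem 1.3 in \cite{IRV}]\label{th_density}
Assume that, for some constants $D,i_0>0$, one of the following holds on $M$:
\begin{itemize}
\item[(a)] $|\Ric|\le D^2(1+r^2)$ and $\inj\ge \dfrac{i_0}{D(1+r)}$;
\item[(b)] $|\Sect|\le D^2(1+r^2)$.
\end{itemize}
Then $W^{2,p}_0(M)=W^{2,p}(M)$ for all $p\in[1,\infty)$.
\end{theorem}

As in \cite{IRV}, density will come from a distance-like function with controlled Hessian. We construct one for an arbitrary rate of growth.

\begin{theorem}\label{th_distance}
Let $\lambda:[0,\infty)\to[1,\infty)$ be non-decreasing, and assume that one of the following holds on $M$:
\begin{itemize}
\item[(a)] $|\Ric|\le\lambda(r)^2$ and $\inj\ge 1/\lambda(r)$;
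\item[(b)] $|\Sect|\le\lambda(r)^2$.
\end{itemize}
Then there is $H\in C^\infty(M)$ such that, with $C=C(m)$,
\[
r+1\le H\le r+3,\qquad |\nabla H|\le C,\qquad |\Hess H|\le C\lambda(r+1).
\]
\end{theorem}

Taking $\lambda(t)=\max\{1,D,D/i_0\}(1+t)^\eta$ with $0<\eta\le1$, one obtains both cases of \cite[Theorem 1.5]{IRV}. Smooth rates $\lambda$ satisfying certain doubling and derivative conditions were treated later in \cite{IRV2}.
\medskip

Under uniform curvature bounds, such functions were produced by mollification, \cite{CG}, and by the heat flow, \cite{Tam,RV}. In the unbounded case, the proofs we know of, \cite{IRV,IRV2}, begin with a solution of a semilinear elliptic equation on the complement of a ball, constructed as in \cite{BS}. Its Hessian is then bounded by combining Anderson's harmonic radius theorem, \cite{Anderson}, with Schauder, Sobolev and Calder\'on--Zygmund estimates. In case (b) this is done on a local cover.

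Here we simply set
\[
H=2+\sum_i r(z_i)\varphi_i,
\]
where $\{\varphi_i\}$ is a partition of unity subordinate to balls with centers $z_i$ and radii $\rho$ of order $1/\lambda$. Since $\sum_i\varphi_i=1$, the derivatives of $H$ involve only the oscillation of $r$ on these balls, which is of order $\rho$. Hence $|\nabla H|\lesssim\rho\cdot\rho^{-1}$ and $|\Hess H|\lesssim\rho\cdot\rho^{-2}$. What remains is to find one bump function on one ball, at unit scale. In case (b) an explicit formula gives it. In case (a) we use $m$ harmonic functions with almost orthonormal gradients. Their Hessians are algebraic expressions in the \emph{first} derivatives of their Gram matrix, so a gradient estimate is all the analysis we need.

The ingredients have a history. The formula for $H$ is modelled on the Whitney extension and the regularized distance, \cite[Chapter VI]{Stein}. Coverings were used for (I) in \cite{Hebey}, and coverings with variable radii appear in \cite{Amar}. The bump function in case (b) is a local form of the smoothing of Cheeger and Gromov, \cite{CG}. In case (a), the two-sided bound on the Laplacian of distance functions and their harmonic replacement come from Anderson and Cheeger, \cite{AC}, and Jacobi field estimates under Ricci and conjugate radius bounds go back to Dai and Wei, \cite{DW}, and to work of Brocks used there. The closest later developments are \cite{Portegies} and \cite{HZ}, which control the metric in $C^{0,\alpha}$ or $W^{1,p}$ under lower bounds on $\Ric$ and $\inj$. The gradient estimate is known, and we prove it by the doubling of variables of \cite{IL} along the mirror coupling of \cite{Cranston}. The absorption argument in Step 3 is the classical one for systems with quadratic growth in the gradient, \cite{Heinz}. Our contribution is to combine these devices into a complete proof which bypasses the deeper results listed above.

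Apart from the qualitative solvability of the Dirichlet problem for $\Delta$ on a smooth ball, we take for granted only textbook Riemannian geometry, \cite{Petersen}: the Riccati, second variation and Bochner formulas, and the Rauch, Hessian, Laplacian and Bishop--Gromov comparison theorems.
\medskip

Section \ref{sec_cut} reduces density to the existence of a good exhaustion function. Section \ref{sec_bump} provides the bump functions, first under Ricci bounds and then under sectional bounds. They are glued in Section \ref{sec_glue}, which proves Theorem \ref{th_distance}. Theorem \ref{th_density} is deduced in Section \ref{sec_end}.

\section{Cut-off functions and the density problem}\label{sec_cut}

We fix once and for all $\theta\in C^\infty(\R,[0,1])$ with
\[
\theta=1\ \text{ on }(-\infty,1/8],\qquad \theta=0\ \text{ on }[1/6,\infty).
\]
The following is the cut-off method of \cite{Guneysu,GP}.

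\begin{lemma}\label{lem_cut}
If there is a smooth proper function $h:M\to[0,\infty)$ with bounded gradient and Hessian, then $W^{2,p}_0(M)=W^{2,p}(M)$ for all $p\in[1,\infty)$.
\end{lemma}

\begin{proof}
The functions $\chi_n\doteq\theta(h/n)\in C^\infty_c(M)$ tend to $1$ pointwise, and $\delta_n\doteq\|\nabla\chi_n\|_\infty+\|\Hess\chi_n\|_\infty\to0$. For $f\in W^{2,p}(M)$, the Leibniz rule and dominated convergence give
\[
\sum_{k=0}^2\|\nabla^k(f-\chi_nf)\|_{L^p}\le\sum_{k=0}^2\|(1-\chi_n)\nabla^kf\|_{L^p}+2\delta_n\big(\|f\|_{L^p}+\|\nabla f\|_{L^p}\big)\to0 .
\]
Having compact support, $\chi_nf$ belongs to $W^{2,p}_0(M)$, by mollification in finitely many charts.
\end{proof}

\section{Bump functions at unit scale}\label{sec_bump}

\textit{From now on, the letter $C$ and the symbol $O(\cdot)$ involve only constants depending on $m$.}

\begin{proposition}\label{prop_bump}
There is $L=L(m)\ge100$ with the following property. Let $z\in M$, and assume that on $B_L(z)$ either
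\begin{itemize}
\item[(A)] $|\Ric|\le L^{-2}$ and $\inj\ge L$, or
\item[(B)] $|\Sect|\le L^{-2}$.
\end{itemize}
Then there is a non-negative $\psi\in C_c^\infty(B_1(z))$ such that $\psi\ge1$ on $B_{1/10}(z)$ and $\psi+|\nabla\psi|+|\Hess\psi|\le C$.
\end{proposition}

\subsection{Bounds on the Ricci curvature and the injectivity radius}

We begin with the gradient estimate.

\begin{lemma}\label{lem_grad}
Suppose that $\Ric\ge-1/4$ on $B_2(x)$ and $\inj(x)>1$. If $0<s\le1$ and $w\in C^2(\bar B_s(x))$, then
\[
|\nabla w|(x)\le C\Big(s^{-1}\sup_{B_s(x)}|w|+s\sup_{B_s(x)}|\Delta w|\Big).
\]
\end{lemma}

\begin{proof}
The assumptions persist for the metric $s^{-2}g$. We may therefore take $s=1$, $|w|\le1$ and $|\Delta w|\le1$. Let $\omega(t)\doteq t-t^2/8$, so that $\omega\ge0$, $0<\omega'\le1$ and $\omega''=-1/4$ on $[0,2]$. We claim that, for a large $A=A(m)$,
\[
\Phi(y,y')\doteq w(y)-w(y')-2d_x^2(y)-2d_x^2(y')-A\,\omega(d(y,y'))\le0\quad\text{on }\bar B_1(x)\times\bar B_1(x).
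\]
Taking $y'=x$ and letting $y\to x$ then gives $|\nabla w|(x)\le A$.

Suppose that $\Phi$ has a positive maximum at $(y,y')$. These points are then distinct and lie in the open ball. Join them by a minimizing unit speed geodesic $\sigma$, which has length less than $2$ and stays in $B_2(x)$. Let $E_1=\dot\sigma,E_2,\dots,E_m$ be a parallel orthonormal frame along it. Consider $m$ variations of $\sigma$, with lengths $\mathcal L_k(\tau)$: the first prolongs $\sigma$ by $\tau$ at both ends, and the $k$-th, for $k\ge2$, is $\exp_\sigma(\tau E_k)$. Then $\mathcal L_1(\tau)=\mathcal L_1(0)+2\tau$, while $\mathcal L_k'(0)=0$ for $k\ge2$ and
\[
\sum_{k\ge2}\mathcal L_k''(0)=-\int_\sigma\Ric(\dot\sigma,\dot\sigma)\le\frac12 .
\qquad\text{Hence}\qquad
\sum_{k\ge1}(\omega\circ\mathcal L_k)''(0)\le-1+\frac12=-\frac12 .
\]
Evaluate $\Phi$ at the endpoints of each variation, with $\mathcal L_k(\tau)$ in place of their distance. This replacement can only decrease $\Phi$, so $\tau=0$ is still a local maximum. The endpoints move along geodesics whose initial velocities form orthonormal bases at $y$ and $y'$. Adding the $m$ second derivatives and using the Laplacian comparison theorem, we find
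\[
0\ge\Delta w(y)-\Delta w(y')-2\Delta d_x^2(y)-2\Delta d_x^2(y')+A/2\ge A/2-C,
\]
which is false for $A$ large.
\end{proof}

\begin{proof}[Proof (of Proposition \ref{prop_bump}, case (A))]
Let $0<\eps<1/10$, $\ell\doteq\eps^{-1}$ and $L\doteq\eps^{-3}$. The constants below do not depend on $\eps$, which is taken small in terms of $m$.

\step{0}{the Laplacian of distance functions.}
If $q\in B_{L/4}(z)$ and $0<t\doteq d_q(x)\le L/4$, then
\begin{equation}\label{eq_lap}
|\Delta d_q|(x)\le C/t.
\end{equation}
Indeed, prolong the segment from $q$ to $x$ to twice its length, and call $q'$ its endpoint. It is still minimizing and lies in $B_L(z)$. Laplacian comparison bounds $\Delta d_q(x)$ and $\Delta d_{q'}(x)$ above by $C/t$. Their sum is non-negative, because $d_q+d_{q'}$ is smooth near $x$ and has a minimum there.

\step{1}{almost orthogonal distance functions.}
Let $\gamma$ be a unit speed geodesic with $\gamma(0)=x\in B_3(z)$, and put $q\doteq\gamma(-L/8)$. In a parallel orthonormal frame along $\gamma|_{[0,4\ell]}$, the symmetric matrices $U\doteq\Hess d_q$ and $R\doteq R(\cdot,\dot\gamma)\dot\gamma$ satisfy $U'+U^2+R=0$. Take the trace and integrate. By \eqref{eq_lap},
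\[
\int_0^{4\ell}|U|^2=\Delta d_q(\gamma(0))-\Delta d_q(\gamma(4\ell))-\int_0^{4\ell}\Ric(\dot\gamma,\dot\gamma)\le\frac CL,
\qquad\text{so}\qquad
\int_0^{4\ell}|U|\le C\sqrt{\frac{\ell}{L}}=C\eps .
\]
Let $J$ be the Jacobi field with $J(0)=0$ and $J'(0)=\xi$, $|\xi|=1$. With $W\doteq J'-UJ$, the equation $J''+RJ=0$ becomes
\[
W'=-UW,\qquad J'=UJ+W,\qquad W(0)=\xi .
\]
Gronwall's inequality gives first $W=\xi+O(\eps)$ and then $J(t)=t\xi+O(\eps t)$. Since $J(t)/t=(d\exp_x)_{t\dot\gamma(0)}\xi$, the diffeomorphism $\exp_x:\{|v|<4\ell\}\to B_{4\ell}(x)$ changes lengths by a factor $1+O(\eps)$. Minimizing geodesics between points of $B_{2\ell}(x)$ stay in $B_{4\ell}(x)$, whence
\begin{equation}\label{eq_exp}
d(\exp_xv,\exp_xv')=(1+O(\eps))\,|v-v'|\qquad\text{for }|v|,|v'|<2\ell .
\end{equation}

Choose an orthonormal basis $\{e_i\}$ of $T_zM$, and set $q_i\doteq\exp_z(\ell e_i)$ and $b_i\doteq\ell-d_{q_i}$. At $x\in B_3(z)$ we have $\nabla b_i=v_i/|v_i|$, where $v_i\doteq\exp_x^{-1}q_i$ has length $\ell+O(1)=(1+O(\eps))\ell$. Using \eqref{eq_exp} at $x$ and at $z$, we get $|v_i-v_j|=(1+O(\eps))\,\ell\,|e_i-e_j|$. The Euclidean law of cosines and \eqref{eq_lap} now give
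\begin{equation}\label{eq_b}
\langle\nabla b_i,\nabla b_j\rangle=\delta_{ij}+O(\eps),\qquad|\Delta b_i|\le C\eps\qquad\text{on }B_3(z).
\end{equation}

\step{2}{harmonic replacement.}
Let $u_i$ be the harmonic function on $B_3(z)$ with boundary values $b_i$. On this ball $|b_1|\le3$, so $\Delta b_1^2=2+2b_1\Delta b_1\ge1$. Thus the functions $\pm(u_i-b_i)-C\eps(9-b_1^2)$ are subharmonic, and they are non-positive on the boundary. It follows that $u_i-b_i=O(\eps)$. By Lemma \ref{lem_grad} with $s=1$, also $|\nabla(u_i-b_i)|\le C\eps$ on $B_2(z)$. In view of \eqref{eq_b},
\begin{equation}\label{eq_w}
w_{ij}\doteq\langle\nabla u_i,\nabla u_j\rangle-\delta_{ij}=O(\eps)\qquad\text{on }B_2(z).
\end{equation}

\step{3}{the Hessian bound.}
Put $Q\doteq\sum_k|\Hess u_k|$. Differentiating $w_{ij}$, and polarizing the Bochner formula, we have
\begin{align*}
2\Hess u_k(\nabla u_i,\nabla u_j)&=\langle\nabla u_i,\nabla w_{jk}\rangle+\langle\nabla u_j,\nabla w_{ik}\rangle-\langle\nabla u_k,\nabla w_{ij}\rangle,\\
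\tfrac12\Delta w_{ij}&=\langle\Hess u_i,\Hess u_j\rangle+\Ric(\nabla u_i,\nabla u_j).
\end{align*}
By \eqref{eq_w} the frame $\{\nabla u_i\}$ is almost orthonormal on $B_2(z)$. There the first identity yields $Q\le C\sum_{i,j}|\nabla w_{ij}|$, and the second yields $|\Delta w_{ij}|\le C(Q^2+\eps)$. Applying Lemma \ref{lem_grad} to $w_{ij}$, we obtain
\begin{equation}\label{eq_Q}
Q(x)\le C\Big(\frac\eps s+s\sup_{B_s(x)}Q^2\Big)\qquad\text{for }x\in B_1(z),\ 0<s\le1 .
\end{equation}
Let $x$ maximize $(1-d_z)Q$ on $\bar B_1(z)$, and suppose that the maximum exceeds $1$. Then $s\doteq\sqrt\eps/Q(x)$ is less than $(1-d_z(x))/2$, so that $Q\le2Q(x)$ on $B_s(x)$. Now \eqref{eq_Q} gives $Q(x)\le5C\sqrt\eps\,Q(x)$, which is impossible for $\eps$ small. Therefore $(1-d_z)Q\le1$, and
\begin{equation}\label{eq_hess}
Q\le2\qquad\text{on }B_{1/2}(z).
\end{equation}

\step{4}{the bump function.}
Let $u\doteq(u_1-u_1(z),\dots,u_m-u_m(z))$. Taylor's formula along the geodesics issuing from $z$, together with \eqref{eq_w} and \eqref{eq_hess}, gives
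\[
\big||u|-d_z\big|\le d_z^2+C\eps\qquad\text{on }B_{1/2}(z).
\]
For $\eps$ small we thus have $|u|<1/8$ where $d_z<1/10$, and $|u|>1/6$ where $1/4\le d_z<1/2$. Define $\psi\doteq\theta(|u|)$ on $B_{1/2}(z)$ and $\psi\doteq0$ elsewhere. This function is smooth and equals $1$ on $B_{1/10}(z)$. The bounds on its derivatives follow from \eqref{eq_w}, \eqref{eq_hess} and the chain rule.
\end{proof}

\begin{remark}
A reader who accepts Anderson's theorem, as is done in \cite{IRV}, may take for $u$ a $C^1$-controlled harmonic chart and start at Step 4. Lemma \ref{lem_grad} and Steps 0--3 serve only to make the proof independent of that theorem.
\end{remark}

\subsection{Bounds on the sectional curvature}

Here $B_1(z)$ may be collapsed. We compensate by summing over all short geodesics, minimizing or not.

\begin{proof}[Proof (of Proposition \ref{prop_bump}, case (B))]
Let $y\in B_1(z)$. By the Rauch theorem, $\exp_y$ is a local diffeomorphism on the unit ball of $T_yM$, with $C^{-1}\le\Jac\exp_y\le C$. For the metric $\exp_y^*g$ on that ball, the function $v\mapsto\theta(|v|)$ has gradient and Hessian bounded by $C$, by the Gauss lemma and Hessian comparison along the rays. Define
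\[
K(x,y)\doteq\sum_{v\in T_yM,\ \exp_yv=x}\theta(|v|),\qquad\psi_0(x)\doteq\int_{B_{1/2}(z)}K(x,y)\,d\!\vol(y).
\]
The map $(y,v)\mapsto(\exp_yv,y)\in M\times B_1(z)$ is a local diffeomorphism on $\{|v|<1\}$ and is proper on $\{|v|\le1/6\}$. So, on $M\times B_1(z)$, the kernel $K$ is locally a finite sum of smooth functions, and
\[
K+|\nabla_xK|+|\Hess_xK|\le CN,
\]
where $N(x,y)$ counts the geodesics $[0,1]\to M$ from $y$ to $x$ of length at most $1/6$. In particular $\psi_0$ is smooth, non-negative and supported in $\bar B_{2/3}(z)$.

Reversing geodesics shows that $K$ and $N$ are symmetric. For $x\in B_1(z)$, the change of variables $y=\exp_xv$, counted with multiplicity, therefore gives
\begin{align*}
\int_MN(x,y)\,d\!\vol(y)&=\int_{\{|v|\le1/6\}}\Jac\exp_x(v)\,dv\le C,\\
\int_MK(x,y)\,d\!\vol(y)&=\int_{T_xM}\theta(|v|)\Jac\exp_x(v)\,dv\ge C^{-1}.
\end{align*}
The first line bounds $\psi_0$, $|\nabla\psi_0|$ and $|\Hess\psi_0|$. If $x\in B_{1/10}(z)$, then $K(x,\cdot)$ vanishes outside $B_{1/2}(z)$, and the second line says that $\psi_0(x)\ge C^{-1}$. Take $\psi\doteq C\psi_0$.
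\end{proof}

\section{Construction of the distance-like function}\label{sec_glue}

\begin{proof}[Proof (of Theorem \ref{th_distance})]
The two cases are now treated together. Let $L$ be as in Proposition \ref{prop_bump}.

\step{1}{rescaling.}
The function
\[
\rho(x)\doteq\frac1{2L}\inf_{y\in M}\Big\{d(x,y)+\frac1{\lambda(r(y))}\Big\}
\]
is $\frac1{2L}$-Lipschitz and satisfies
\begin{equation}\label{eq_rho}
\frac1{2L\lambda(r+1)}\le\rho\le\frac1{2L\lambda(r)} .
\end{equation}
For the upper bound take $y=x$; for the lower one, distinguish $d(x,y)\le1$ from $d(x,y)>1$.

Given $z\in M$, on $B_{L\rho(z)}(z)$ we have $\rho\ge\rho(z)/2$, and so $\lambda(r)\le1/(L\rho(z))$. Thus the metric $\rho(z)^{-2}g$ satisfies (A) or (B) at $z$. Returning to $g$, Proposition \ref{prop_bump} provides a non-negative $\psi_z\in C_c^\infty(B_{\rho(z)}(z))$ with
\begin{equation}\label{eq_psi}
\psi_z\ge1\ \text{ on }B_{\rho(z)/10}(z),\qquad|\nabla^k\psi_z|\le C\rho(z)^{-k}\quad(k=0,1,2).
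\end{equation}

\step{2}{a partition of unity.}
Choose a maximal family of pairwise disjoint balls of the form $B^i=B_{\rho_i/30}(z_i)$, where $\rho_i\doteq\rho(z_i)$. Fix $x\in M$. By maximality, for some $i$ we have
\[
30\,d(x,z_i)<\rho_i+\rho(x)\le2\rho_i+d(x,z_i).
\]
For this index $d(x,z_i)<\rho_i/10$, and hence $\psi_{z_i}(x)\ge1$.

Let $I(x)$ be the set of all $i$ for which $B_{\rho_i}(z_i)$ meets $B_{\rho(x)}(x)$. For $i\in I(x)$ we have $|\rho_i-\rho(x)|\le(\rho_i+\rho(x))/(2L)$. Consequently
\begin{equation}\label{eq_near}
\rho(x)/2\le\rho_i\le2\rho(x),\qquad d(x,z_i)\le3\rho(x),\qquad B^i\subset B_{4\rho(x)}(x)\subset B_{11\rho_i}(z_i).
\end{equation}
On the last ball $\Ric\ge-m\rho_i^{-2}$, so the Bishop--Gromov theorem gives $\vol B_{4\rho(x)}(x)\le C\vol B^i$. As the $B^i$ are disjoint, $I(x)$ has at most $C$ elements.

The sum $S\doteq\sum_i\psi_{z_i}$ is therefore locally finite, with $S\ge1$ and, by \eqref{eq_psi} and \eqref{eq_near}, $|\nabla^kS|\le C\rho^{-k}$ for $k=1,2$. The functions $\varphi_i\doteq\psi_{z_i}/S\ge0$ then satisfy
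\begin{equation}\label{eq_phi}
\sum_i\varphi_i=1,\qquad\sum_i|\nabla^k\varphi_i|\le C\rho^{-k}\quad(k=1,2).
\end{equation}

\step{3}{averaging the distance.}
Set $H\doteq2+\sum_ir(z_i)\varphi_i$. For each fixed $x$, on $B_{\rho(x)}(x)$ we can write
\[
H=2+r(x)+\sum_{i\in I(x)}\big(r(z_i)-r(x)\big)\varphi_i ,
\]
and $|r(z_i)-r(x)|\le3\rho(x)\le1$ for $i\in I(x)$. From \eqref{eq_phi} and \eqref{eq_rho} we conclude that
\[
|H(x)-r(x)-2|\le1,\qquad|\nabla H|(x)\le C,\qquad|\Hess H|(x)\le\frac C{\rho(x)}\le C\lambda(r(x)+1).\qedhere
\]
\end{proof}

\section{Proof of the density theorem}\label{sec_end}

\begin{proof}[Proof (of Theorem \ref{th_density})]
In either case Theorem \ref{th_distance} applies with $\lambda(t)=\Lambda(1+t)$, where $\Lambda\doteq\max\{1,D,D/i_0\}$. Since $H\ge r+1$, the function $h\doteq\log H$ is smooth, non-negative and proper. Moreover
\[
|\nabla h|=\frac{|\nabla H|}H\le C,\qquad|\Hess h|\le\frac{|\Hess H|}H+\frac{|\nabla H|^2}{H^2}\le C\Lambda\,\frac{r+2}{r+1}+C .
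\]
Both are bounded, and Lemma \ref{lem_cut} completes the proof.
\end{proof}

\begin{remark}
Density holds in the setting of Theorem \ref{th_distance} whenever $\int_0^\infty dt/\lambda(t)=\infty$. This is the criterion of \cite{IRV2} for $W^{2,p}$, without the regularity conditions imposed there on $\lambda$. To see it, pick $0\le\kappa\in C_c^\infty((0,1))$ with integral $1$, and put
\[
\mu(t)\doteq\int_0^1\frac{\kappa(s)}{\lambda(t+s)}\,ds,\qquad h\doteq\int_0^H\mu(t)\,dt .
\]
Then $\mu$ is smooth, $\mu'$ is bounded and $1/\lambda(t+1)\le\mu(t)\le1/\lambda(t)$. The lower bound makes $h$ proper. The upper bound gives $\mu(H)\le1/\lambda(r+1)$, so that $\nabla h$ and $\Hess h=\mu(H)\Hess H+\mu'(H)\,dH\otimes dH$ are bounded. Lemma \ref{lem_cut} applies again.
\end{remark}

\end{document}
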